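\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Picl}{\Pi^{\mathrm{cl}}}

\title[Pontryagin-surface limit sets]{Pontryagin-surface limit sets of
every index from a hyperbolic dodecahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let \(X_p\) be the Moore space formed by attaching a disk to a circle
along a \(p\)-fold covering. Ma, Yoon and Zheng used certified numerical
computations to show that, for \(2\leq p\leq8\), a triangulation of
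\(X_p\) is the nerve of a convex cocompact right-angled reflection group
in \(\Isom(\mathbf H^5)\). We give a short proof that needs no computer
and works for every \(p\geq2\), as they conjectured. We build \(X_p\) in
\(\mathbb S^4\) from congruent triangles and copy one pattern of
orthogonal circles onto each of them. The limit sets are Dranishnikov's
Pontryagin-surface boundaries. We also show that such a boundary is
homeomorphic to Pontryagin's original inverse limit only when \(p=2\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pontryagin's surfaces date from 1930, when they showed that a product of
two-dimensional compacta can have dimension three \cite{Pont}. Their
building block is the mapping cylinder \(M_p\) of the \(p\)-fold covering
of a circle. We call the target circle its \emph{core}. Start with
\(Y_0=\mathbb S^2\), and obtain \(Y_{k+1}\) by triangulating \(Y_k\)
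finely and replacing each triangle with a copy of \(M_p\). Collapsing each
new core to a point gives a map \(Y_{k+1}\to Y_k\). We write \(\Picl_p\)
for this classical inverse limit.

Capping off the boundary of \(M_p\) gives the Moore space \(X_p\), a disk
whose boundary is wrapped \(p\) times around a circle. Dranishnikov
\cite{Dran97,Dran99} brought Pontryagin's examples into group theory by
means of right-angled Coxeter groups whose nerve is a flag-no-square
triangulation of \(X_p\). Such a group is hyperbolic, and its Gromov
boundary is known in the subject as a \emph{Pontryagin surface}
\(\Pi_p\); see \cite[\S2.3.2]{DLMR} and \cite[Remark~2.3]{MYZ}. We use
the name and the symbol for any such boundary, and compare it with
\(\Picl_p\) in Proposition~\ref{prop:boundary}.

\begin{question}
For which \(p\) and \(k\) is some group of this kind a convex cocompact
subgroup of \(\Isom(\mathbf H^k)\)?
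\end{question}

Douba, Lee, Marquis and Ruffoni \cite{DLMR} obtained
\(k=\lceil3p/2\rceil+3\). Ma, Yoon and Zheng \cite[Theorem~1.3]{MYZ}
reached the optimal value \(k=5\) for \(2\leq p\leq8\). Their proof uses
seven configurations of between \(51\) and \(213\) Lorentzian vectors,
found by numerical optimization and certified by interval arithmetic. We
give one argument for all \(p\), which also settles
\cite[Conjecture~1.4]{MYZ}.

\begin{thm}\label{thm:main}
Let \(p\geq2\) be an integer. Some triangulation of \(X_p\) is the nerve
of a hyperbolic right-angled Coxeter group \(G_p\) that has a discrete,
faithful, convex cocompact reflection representation
\[
 \rho_p\colon G_p\longrightarrow\Isom(\mathbf H^5).
\]
The limit set of \(\rho_p(G_p)\) is homeomorphic to the Pontryagin surface
\(\Pi_p=\partial G_p\).
\end{thm}

The theorem follows from two propositions. For \(n\geq2\), let
\(\Delta_n\subset\mathbb S^2\) be the triangle with angles
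\(\pi/n,\pi/2,\pi/2\). Its legs have length \(\pi/2\) and its base has
length \(\pi/n\). A \emph{geodesic complex} is a finite simplicial complex
\(K\) embedded in a round sphere \(\mathbb S^d\) and made of geodesic
triangles and their faces. We say that \(K\) \emph{folds onto}
\(\Delta_n\) if some map \(f\colon K\to\Delta_n\) takes every triangle of
\(K\) isometrically onto \(\Delta_n\).

\begin{prop}\label{prop:model}
For every \(p\geq2\), the space \(X_p\) is homeomorphic to a geodesic
complex in \(\mathbb S^4\) that folds onto \(\Delta_{2p}\).
\end{prop}

\begin{prop}\label{prop:realization}
If a geodesic complex \(K\subset\mathbb S^d\) folds onto \(\Delta_n\),
then a subdivision of \(K\) is the nerve of a right-angled Coxeter group
with a discrete, faithful, convex cocompact reflection representation into
\(\Isom(\mathbf H^{d+1})\).
\end{prop}

To prove Proposition~\ref{prop:realization}, we cover \(\Delta_n\) by
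disks that are pairwise orthogonal or disjoint, and put balls with the
same centers and radii on every triangle of \(K\). The disks come from the
mirrors of a dodecahedral tiling of \(\mathbf H^3\), so there are no
equations to solve. They can be taken so small that the balls have no
unwanted intersections, so there are no separation inequalities to
certify. In exchange, we get no explicit bound on the number of
generators.

The last sentence of Theorem~\ref{thm:main} needs a comment. In
\cite{MYZ} the limit set is identified by quoting Dranishnikov, and the
only input is that the nerve is a flag-no-square triangulation of \(X_p\).
That step therefore applies to our groups exactly as it does to theirs.
However, \cite{DLMR,MYZ} define \(\Pi_p\) by the classical inverse limit,
and with that definition the quoted identification must be corrected.

\begin{prop}\label{prop:boundary}
Let \(Z\) be the Gromov boundary of a right-angled Coxeter group whose
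nerve is a flag-no-square triangulation of \(X_p\).
\begin{enumerate}
\item We have \(\dim Z=2\) and
\(\check H^2(Z;\mathbb Z)\cong\mathbb Z/p\mathbb Z\). For a field \(F\),
the cohomological dimension \(\dim_FZ\) is \(2\) if \(p=0\) in \(F\), and
is \(1\) otherwise.
\item The space \(Z\) is homeomorphic to \(\Picl_p\) if and only if
\(p=2\).
\end{enumerate}
\end{prop}

Part (1), which is essentially Dranishnikov's, says that \(Z\) has the
dimension properties for which Pontryagin designed his surfaces. It shows
that our limit sets are pairwise non-homeomorphic. By Alexander duality
none of them embeds in \(\mathbb S^3\), so \(\mathbf H^5\) cannot be
replaced by \(\mathbf H^4\). By part (2), if \(\Pi_p\) is read as
\(\Picl_p\), then the last sentences of Theorem~1.3 and Conjecture~1.4 of
\cite{MYZ} are false for \(p\geq3\), whatever groups are chosen. For
\(p\geq3\) we therefore do not claim that reading, and we do not address
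whether \(Z\) depends on the triangulation. Everything else in those two
statements is contained in Theorem~\ref{thm:main}, whose proof does not
use Proposition~\ref{prop:boundary}.

Several of our ideas have precedents. Kapovich \cite[\S3]{Kap} built
reflection groups by covering cubical two-complexes in \(\mathbb R^4\)
with round balls, using the same pattern on each square. The groups of
\cite{DLMR} also repeat one pattern on every simplex. Enclosing a compact
set by the walls of a right-angled tiling goes back to Scott \cite{Scott},
and Douba \cite{Douba} recently used this device to make room for changing
a dihedral angle. What we add is the spherical model of \(X_p\), and a
pattern fine enough to let any number of triangles share an edge in a
fixed dimension.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} collects standard facts on right-angled
polyhedra. Section~\ref{sec:proof} proves Propositions~\ref{prop:model}
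and~\ref{prop:realization} and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:boundary}, which is independent of the construction,
proves Proposition~\ref{prop:boundary}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic space}

We use the Klein model, in which \(\mathbf H^{d+1}\) is the open unit ball
of \(\mathbb R^{d+1}\) and a point \(y\) corresponds to the timelike
vector \((y,1)\in\mathbb R^{d+1,1}\). The ideal boundary \(\mathbb S^d\)
carries its angular metric \(\dist\).

A \emph{cap} is an open metric ball \(B(c,r)\subset\mathbb S^d\) with
\(0<r<\pi/2\). It is cut off by the hyperplane \(y\cdot c=\cos r\), whose
unit pole is \(u=(c,\cos r)/\sin r\). For two caps,
\[
 \langle u,u'\rangle
 =\frac{\cos\dist(c,c')-\cos r\cos r'}{\sin r\sin r'}.
\]
The caps are \emph{orthogonal} if \(\langle u,u'\rangle=0\). They are
\emph{separated} if their closures are disjoint, that is, if
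\(\dist(c,c')>r+r'\), or equivalently \(\langle u,u'\rangle<-1\). Both
conditions depend only on the radii and the distance between the centers.

A \emph{right-angled system} is a finite set
\(\mathcal B=\{B(c_i,r_i)\}\) of caps, any two of which are orthogonal or
separated. Its \emph{nerve} \(N(\mathcal B)\) is the flag complex whose
simplices are the sets of pairwise orthogonal caps. Put
\[
 P(\mathcal B)=\{y\in\mathbb R^{d+1}:y\cdot c_i\leq\cos r_i
 \text{ for all }i\}.
\]
This convex set has the origin in its interior. The calculation in the
next lemma is the right-angled case of one in \cite[\S3.5]{MYZ}.

\begin{lemma}\label{lem:faces}
A non-empty set \(T\subset\mathcal B\) is a simplex of \(N(\mathcal B)\)
if and only if some point of \(P(\mathcal B)\cap\mathbf H^{d+1}\) lies on
the hyperplanes of \(T\) and on no others.
\end{lemma}

\begin{proof}
Caps whose hyperplanes meet in \(\mathbf H^{d+1}\) are not separated, so
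they are orthogonal. Conversely, let \(T\) be a simplex, let \(o=(0,1)\),
and set \(v=o+\sum_{i\in T}(\cot r_i)u_i\). Since
\(\langle o,u_j\rangle=-\cot r_j\), the product \(\langle v,u_j\rangle\)
is zero for \(j\in T\) and negative for \(j\notin T\). Also
\(\langle v,v\rangle=-1-\sum_{i\in T}\cot^2r_i<0\), and the last
coordinate of \(v\) is positive. So \(v\) represents the required point.
\end{proof}

\begin{lemma}\label{lem:fan}
If a right-angled system \(\mathcal B\) covers \(\mathbb S^2\), then
placing each vertex of \(N(\mathcal B)\) at the center of its cap realizes
\(N(\mathcal B)\) as a geodesic triangulation of \(\mathbb S^2\).
\end{lemma}

\begin{proof}
The set \(P(\mathcal B)\) misses \(\mathbb S^2\), so it is a compact
Euclidean polytope inside \(\mathbf H^3\). By Lemma~\ref{lem:faces}, its
proper faces correspond to the simplices \(T\) of \(N(\mathcal B)\). The
normal cone of the face corresponding to \(T\) is spanned by the centers
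\(c_i\), \(i\in T\). These are linearly independent: if
\(\sum\lambda_ic_i=0\), then \(\sum\lambda_iu_i\) is a multiple of the
timelike vector \(o\) with Lorentzian square \(\sum\lambda_i^2\), which
forces all \(\lambda_i=0\). Thus the normal fan of the polytope is
simplicial, and it meets \(\mathbb S^2\) in the stated triangulation.
\end{proof}

\subsection{Reflection groups}

The right-angled Coxeter group with nerve a flag complex \(L\) is
generated by one involution per vertex, subject to the commutation of
adjacent vertices. If the group is hyperbolic, then \(L\) is
\emph{flag-no-square}: a four-cycle without a diagonal would give a
subgroup \(\mathbb Z^2\). The construction uses three classical results.

\begin{fact}[Poincar\'e; see {\cite[Chapter~5]{VS}}]\label{fact:poincare}
Suppose that every dihedral angle of a finite-sided convex polyhedron in
\(\mathbf H^k\) has the form \(\pi/m\) with \(m\geq2\) an integer. Then
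the reflections in its facets generate a discrete group with the
polyhedron as fundamental domain. The defining relations are \(s^2=1\),
and \((st)^m=1\) for facets meeting at angle \(\pi/m\). The stabilizer of
a point of the polyhedron is generated by the reflections in the facets
through that point.
\end{fact}

\begin{fact}[Andreev \cite{And,RHD}]\label{fact:andreev}
Assign angles in \((0,\pi/2]\) to the edges of a dodecahedron so that
their sum at each vertex exceeds \(\pi\). Then they are the dihedral
angles of a compact dodecahedron in \(\mathbf H^3\). (Andreev's other
conditions concern quadrilateral faces and prismatic circuits of length
three or four. The dodecahedron has none.)
\end{fact}

\begin{fact}\label{fact:cc}
A convex cocompact subgroup of \(\Isom(\mathbf H^k)\) is hyperbolic, and
its limit set is homeomorphic to its Gromov boundary. This follows from
the \v{S}varc--Milnor lemma applied to the convex hull of the limit set.
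\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The spherical model}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The splitting \(\mathbb R^5=\mathbb R^2\oplus\mathbb R^3\) presents
\(\mathbb S^4\) as the join \(\mathbb S^1*\mathbb S^2\). Each point
outside the two factors is uniquely \((\cos t)a+(\sin t)b\), with
\(a\in\mathbb S^1\), \(b\in\mathbb S^2\) and \(0<t<\pi/2\). Hence the join
of a finite subset of \(\mathbb S^1\) with a geodesic graph embedded in
\(\mathbb S^2\) is an embedded geodesic complex.

Choose three distinct points \(O,A_0,A_1\in\mathbb S^1\). Let \(C_0,C_1\)
be the north and south poles of \(\mathbb S^2\), and let \(B_j\), for
\(j\in\mathbb Z/2p\mathbb Z\), be equally spaced points in cyclic order on
the equator. Read the subscripts of \(A\) and \(C\) modulo \(2\). The
equatorial arcs \(B_jB_{j+1}\) and the meridian arcs \(B_jC_j\) form an
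embedded graph \(\Theta\). Let \(K\) be the subcomplex of
\(\{O,A_0,A_1\}*\Theta\) with triangles
\begin{equation}\label{eq:triangles}
 OB_jB_{j+1},\qquad A_jB_jB_{j+1},\qquad
 A_{j-1}B_jC_j,\qquad A_jB_jC_j
 \qquad(j\in\mathbb Z/2p\mathbb Z).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\foreach \j in {0,...,4}{\draw (4,-1.7)--(2*\j,0)--(2*\j,1.2);}
\foreach \j in {0,...,3}{\draw (2*\j,0)--(2*\j+1,1.2)--(2*\j+2,0);}
\draw (0,0)--(8,0);
\draw[very thick] (0,1.2)--(8,1.2);
\foreach \j in {0,...,4}{\node[fill=white,inner sep=1pt] at (2*\j,0) {$B_{\j}$};}
\foreach \x in {0,4,8}{\node[above] at (\x,1.2) {$C_0$};}
\foreach \x in {2,6}{\node[above] at (\x,1.2) {$C_1$};}
\foreach \x in {1,5}{\node[above] at (\x,1.2) {$A_0$};}
\foreach \x in {3,7}{\node[above] at (\x,1.2) {$A_1$};}
\node[below] at (4,-1.7) {$O$};
\end{tikzpicture}
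\caption{Two of the \(p\) sectors of the disk. In each sector the thick
line runs once around the quadrilateral \(C_0A_0C_1A_1\).}
\label{fig:disk}
\end{figure}

If the subscripts of \(A\) and \(C\) were read modulo \(2p\), the list
\eqref{eq:triangles} would describe a triangulated disk with center \(O\)
and boundary \(C_0A_0C_1A_1\cdots C_{2p-1}A_{2p-1}\); see
Figure~\ref{fig:disk}. Reducing these subscripts modulo \(2\) wraps the
boundary \(p\) times around the quadrilateral \(C_0A_0C_1A_1\). It
identifies nothing else, because every interior simplex other than \(O\)
contains some \(B_j\), and the boundary vertices \(A_{j-1},C_j,A_j\)
adjacent to \(B_j\) remain distinct. Thus \(K\cong X_p\).

Now cut \(\Theta\) into arcs of length \(\pi/(2p)\): two for each
equatorial edge and \(p\) for each meridian edge. Joining these arcs to
\(O,A_0,A_1\) subdivides the triangles of \(K\) into copies of
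\(\Delta_{2p}\). Call a vertex of the subdivided graph even or odd
according to the number of arcs between it and the nearest \(B_j\). Every
arc has one end of each kind. Sending \(O,A_0,A_1\) to the apex of
\(\Delta_{2p}\), and the even and odd vertices to the two ends of its
base, defines the folding.
\end{proof}

\subsection{Caps from a dodecahedron}

Fix \(n\geq2\) and write \(\Delta=\Delta_n\). A \emph{side circle} is a
great circle containing a side of \(\Delta\).

\begin{lemma}\label{lem:supply}
There is a family \(\mathcal D\) of caps in \(\mathbb S^2\) such that:
\begin{enumerate}
\item any two members are orthogonal, separated or nested;
\item a member that meets a side circle has its center on that circle;
\item each point of \(\mathbb S^2\) lies in members of arbitrarily small
radius.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:andreev}, there is a compact dodecahedron
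\(Q\subset\mathbf H^3\) with angle \(\pi/n\) along one edge \(e\) and
right angles along all the others. Place an endpoint of \(e\) at the
origin, so that the three faces there bound the cone over \(\Delta\). Let
\(R\) be the reflection group of \(Q\). Its mirrors form a locally finite
family, and the side circles are the boundaries of three of them.

By Fact~\ref{fact:poincare}, there is a homomorphism
\(\chi\colon R\to\{\pm1\}\) sending the reflections in the two faces along
\(e\) to \(1\) and the other ten generators to \(-1\). Call a mirror
\emph{good} if \(\chi\) is \(-1\) on its reflection. Let \(\mathcal D\)
consist of the caps cut off by the good mirrors that miss the origin.

A good mirror is orthogonal to every other mirror that it meets. Indeed,
their common line contains an edge of some tile \(gQ\), and both
reflections lie in the dihedral group of that edge. The dihedral group of
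\(ge\) lies in \(\ker\chi\), so the edge is a right-angled one. Moreover,
disjoint mirrors have disjoint boundary circles, since the cocompact group
\(R\) has no parabolic elements. Two caps with disjoint boundaries are
separated or nested, so (1) holds. If a member of \(\mathcal D\) meets a
side circle, then so does its boundary. The two circles are then
orthogonal, which gives (2).

The \(2n\) tiles around \(e\) form a compact set whose frontier lies in
good mirrors, and the translates of this set cover \(\mathbf H^3\). So the
good mirrors cut \(\mathbf H^3\) into bounded regions. The ray from the
origin to a point \(x\in\mathbb S^2\) must then cross infinitely many good
mirrors transversally, since otherwise its tail would stay in the closure
of one region. The caps of the mirrors crossed beyond the origin contain
\(x\), and by local finiteness their radii tend to zero. This proves (3).
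\end{proof}

\subsection{Copying the pattern}

\begin{lemma}\label{lem:copy}
If a geodesic complex \(K\subset\mathbb S^d\) folds onto \(\Delta\), then
some right-angled system in \(\mathbb S^d\) has nerve isomorphic to a
subdivision of \(K\).
\end{lemma}

\begin{proof}
Reflecting \(\Delta\) repeatedly in its sides tiles \(\mathbb S^2\) by
\(4n\) triangles. They form a second geodesic complex \(K_0\) that folds
onto \(\Delta\). We treat the two complexes together. Below, \(J\) stands
for either of them and \(f\) for its folding.

\smallskip
\noindent\emph{Step 1: the pattern on \(\Delta\).}
For \(y\in J\), let \(\delta(y)>0\) be the distance in the ambient sphere
from \(y\) to the union of the closed simplices of \(J\) that do not
contain \(y\). This union stays the same as \(y\) varies in an open
simplex, so \(\delta\) is continuous there. For \(x\in\Delta\), put
\[
 \varepsilon(x)=\tfrac12\min\{\delta(y):y\in K\sqcup K_0,\ f(y)=x\}.
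\]
Then \(\varepsilon\) is positive, and its restriction to each of the seven
open faces of \(\Delta\) is continuous. Call \(B(c,r)\in\mathcal D\)
\emph{small} if \(c\in\Delta\) and \(r<\varepsilon(c)\).

Every \(x\in\Delta\) lies in a small cap. To see this, use
Lemma~\ref{lem:supply}(3) to choose caps \(B(c_k,r_k)\in\mathcal D\)
containing \(x\), with \(r_k\to0\). Then \(c_k\to x\), and by
Lemma~\ref{lem:supply}(2) the center \(c_k\) lies on every side circle
through \(x\). For large \(k\), it therefore lies in the same open face of
\(\Delta\) as \(x\). Hence \(\varepsilon(c_k)\to\varepsilon(x)>0\), and
the caps are eventually small.

By compactness, \(\Delta\) has a finite cover \(\mathcal E\) by small
caps. Discard every member that is contained in another. By
Lemma~\ref{lem:supply}(1), \(\mathcal E\) is now a right-angled system.

\smallskip
\noindent\emph{Step 2: the copies.}
In the ambient sphere of \(J\), consider the caps
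\[
 \mathcal E_J=\{B(y,r):y\in J,\ B(f(y),r)\in\mathcal E\}.
\]
Suppose that two distinct members \(B(y,r)\) and \(B(y',r')\) are not
separated, and that \(\delta(y')\leq\delta(y)\). Then
\[
 \dist(y,y')\leq r+r'<\tfrac12\delta(y)+\tfrac12\delta(y')\leq\delta(y).
\]
By the definition of \(\delta(y)\),
\begin{equation}\label{eq:carrier}
 \text{every simplex of \(J\) that contains \(y'\) also contains \(y\).}
\end{equation}
In particular, \(y\) and \(y'\) lie in one triangle, so \(f\) preserves
their distance. The two corresponding members of \(\mathcal E\) are thus
distinct and not separated. They are therefore orthogonal, and so are
\(B(y,r)\) and \(B(y',r')\). This shows that \(\mathcal E_J\) is a
right-angled system.

Given a simplex of \(N(\mathcal E_J)\), apply \eqref{eq:carrier} with
\(y'\) a center at which \(\delta\) is least. All the centers then lie in
one triangle of \(J\). Consequently, if we identify caps with their
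centers, the simplices of \(N(\mathcal E_J)\) are exactly the lifts of the
simplices of \(N(\mathcal E)\) to the triangles of \(J\).

\smallskip
\noindent\emph{Step 3: the nerve.}
The system \(\mathcal E_{K_0}\) covers \(\mathbb S^2\), so by
Lemma~\ref{lem:fan} its nerve is a geodesic triangulation of
\(\mathbb S^2\). By Step~2, this triangulation subdivides \(K_0\), and the
part of it lying in \(\Delta\) is \(N(\mathcal E)\). Hence
\(N(\mathcal E)\) triangulates \(\Delta\). By Step~2 again,
\(N(\mathcal E_K)\) is the subdivision of \(K\) obtained by pulling this
triangulation back under \(f\).
\end{proof}

\subsection{Discreteness and convex cocompactness}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
Let \(\mathcal B\) be the system given by Lemma~\ref{lem:copy}, and put
\(P=P(\mathcal B)\). By Lemma~\ref{lem:faces}, the polyhedron
\(P\cap\mathbf H^{d+1}\) has one facet for each cap, and two facets are
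adjacent exactly when their caps are orthogonal. By
Fact~\ref{fact:poincare}, the facet reflections define a discrete,
faithful representation of the right-angled Coxeter group with nerve
\(N(\mathcal B)\), and this polyhedron is a fundamental domain.

Convex cocompactness is a case of the criterion of Desgroseilliers and
Haglund \cite{DH}, and can be seen directly. Let
\(\xi\in P\cap\mathbb S^d\). The hyperplanes of \(\mathcal B\) through
\(\xi\) are pairwise orthogonal, so their reflections generate a finite
group. The translates of \(P\) under this group cover a neighborhood of
\(\xi\) in the closed ball, so \(\xi\) is not a limit point. Thus \(P\)
misses the limit set, and therefore meets its convex hull in a compact
subset of \(\mathbf H^{d+1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:realization}, with \(d=4\) and \(n=2p\), to
the complex of Proposition~\ref{prop:model}. This gives \(G_p\) and
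\(\rho_p\). By Fact~\ref{fact:cc}, the group \(G_p\) is hyperbolic, so its
nerve is a flag-no-square triangulation of \(X_p\). By the same fact, the
limit set is homeomorphic to \(\partial G_p\).
\end{proof}

\section{Proof of Proposition~\ref{prop:boundary}}\label{sec:boundary}

Let \(W\) be the group, \(L\) its nerve, and \(Z=\partial W\). We use
\v{C}ech cohomology for spaces.

\begin{proof}[Proof of (1)]
By Bestvina--Mess \cite{BM} and Davis \cite[Theorem~8.5.1]{Davis},
\[
 \widetilde H^k(Z;\mathbb Z)\cong H^{k+1}(W;\mathbb ZW)
 \cong\bigoplus_{w\in W}\widetilde H^k(L\setminus\sigma_w;\mathbb Z).
\]
Here \(\sigma_w\) is the simplex spanned by the generators that shorten
\(w\), which is empty only for \(w=1\). For \(w\neq1\), the space
\(L\setminus\sigma_w\) deformation retracts to a subcomplex of \(L\) minus
an open triangle. The latter is a two-complex homotopy equivalent to a
circle, so all its subcomplexes have \(H^2=0\). Hence
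\(H^2(Z;\mathbb Z)\cong H^2(X_p;\mathbb Z)\cong\mathbb Z/p\mathbb Z\), the
higher groups vanish, and \(H^2(Z;F)\cong F/pF\).

For the boundary of a hyperbolic group, the cohomological dimension over
\(\mathbb Z\) or over a field is the top degree of non-zero cohomology,
and \(\dim=\dim_{\mathbb Z}\) \cite{BM,Bes}. So \(\dim Z=2\), and
\(\dim_FZ=2\) exactly when \(p=0\) in \(F\). Finally, a compactum of
positive dimension has \(\dim_F\geq1\).
\end{proof}

\begin{proof}[Proof of (2)]
If the nerve of a Coxeter group is a closed connected non-orientable PL
manifold \(M\), its boundary is the tree of manifolds \(\mathcal X(M)\)
\cite[Theorem~2]{Swi}. For \(M=X_2=\mathbb{RP}^2\) this space is
\(\Picl_2\); see \cite[\S2.3.2]{DLMR}. Now let \(p\geq3\), and take
coefficients in \(F=\mathbb Z/q\mathbb Z\), where \(q\) is a prime
dividing \(p\).

We first show that each \(x\in Z\) has arbitrarily small open
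neighborhoods \(U\) for which \(H^2_c(U)\) has rank at most one. In the
Davis complex of \(W\), which is CAT(0) and Gromov hyperbolic
\cite[Chapter~12]{Davis}, take a ray from the center of a chamber to
\(x\). It crosses infinitely many walls. Each of them bounds two convex
half-spaces \(D^-\) and \(D^+\), interchanged by a reflection \(s\), with
the ray starting in \(D^-\). The distance from the ray to \(D^-\) is
convex, starts at zero and becomes positive, so it is unbounded. Hence the
open set \(U=Z\setminus\partial_\infty D^-\) contains \(x\). The convex
sets \(D^+\) leave every compact set, so the sets
\(U\subset\partial_\infty D^+\) shrink to \(x\). The map equal to \(s\) on
\(\partial_\infty D^+\) and to the identity on \(\partial_\infty D^-\)
retracts \(Z\) onto \(Z\setminus U\). Therefore
\(H^2_c(U)=H^2(Z,Z\setminus U)\) injects into \(H^2(Z)\cong F\).

Next we show that \(\Picl_p\) lacks this property. Let \(V\subset Y_k\) be
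open, with preimage \(\widehat V\subset Y_{k+1}\). The map
\(\widehat V\to V\) collapses finitely many cores \(S_i\) to points, so
there is an exact sequence
\[
 \textstyle\bigoplus_iH^1(S_i)\longrightarrow H^2_c(V)\longrightarrow
 H^2_c(\widehat V)\longrightarrow0.
\]
On each summand, the first map factors through the coboundary
\(H^1(S_i)\to H^2(M_p,\partial M_p\cup S_i)\) of a small band around
\(S_i\). This coboundary is multiplication by \(p\), which is zero in
\(F\). So the second map is an isomorphism. By continuity of \v{C}ech
cohomology, the projection \(\pi\colon\Picl_p\to Y_1\) induces
isomorphisms \(H^2_c(V)\cong H^2_c(\pi^{-1}V)\) for all open
\(V\subset Y_1\), compatibly with inclusions.

Let \(y\) lie on a core in \(Y_1\). Since \(p\geq3\), it is not a manifold
point, so at no later stage is it interior to a triangle. Thus
\(\pi^{-1}(y)\) is a single point \(x\). The point \(y\) has a nested
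basis of neighborhoods \(V\), each the product of an open interval with an
open cone on \(p\) points. They satisfy \(H^2_c(V)\cong F^{p-1}\), and the
inclusions between them induce isomorphisms. By compactness, the sets
\(\pi^{-1}V\) form a neighborhood basis at \(x\). Any sufficiently small
open neighborhood \(U\) of \(x\) lies between two of them, so an
isomorphism of \(F^{p-1}\) factors through \(H^2_c(U)\). This group
therefore has rank at least \(p-1\geq2\), and \(\Picl_p\) is not
homeomorphic to \(Z\).
\end{proof}

\end{document}
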